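# Constant-Time Dynamic Enumeration of Word Infixes Beyond Semi-Extensible ZG Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a regular language $L$, and consider a word of length $n$ whose letters are changed by substitutions. Call $L$ *tractable* if, after linear preprocessing, each substitution can be handled in constant time and the infixes belonging to $L$ can be listed with constant delay and constant working memory. Amarilli, Dziadek, and Segoufin proved that semi-extensible ZG languages are tractable.

We prove the same for a strictly larger class, the *Ramsey-extensible QLZG languages*. It includes languages that count modulo an integer, in particular $(aa)^+$ with a neutral letter, whose status was left open. It also yields a conditional dichotomy for all extensible regular languages, with or without a neutral letter. For the languages already known to be tractable by their theorem, we reduce the memory kept besides the word from $O(n)$ cells to $O(1)$ cells and a read-only table of size $O(n^\delta)$, for any $\delta>0$.

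## 1 Introduction

An *$L$-infix* of a word $w$ is an occurrence in $w$ of a nonempty word of $L$. A word of length $n$ can have quadratically many of them, so an algorithm that lists them is judged by its *delay* between outputs and by the memory it writes while listing. We consider a fixed regular language $L$ and a word that changes over time.

For a static word, constant delay after linear preprocessing follows from results on MSO queries [4]. Niewerth and Segoufin [10] also support updates, in time $O(\log n)$. Constant update time is well understood for the problem of maintaining whether the whole word is in $L$. Building on [9], Amarilli, Jachiet, and Paperman [2] showed that it is achievable for a class called QLZG, and for no other regular language under their *prefix-$U_1$ hypothesis*.

The closest work to ours is that of Amarilli, Dziadek, and Segoufin [1], who introduced the study of infix enumeration with constant-time updates. Their main theorem, the most general one that we know of, states that *semi-extensible ZG* languages are tractable. These languages are aperiodic, and they are nearly *extensible*, meaning closed under adding letters at both ends. Moreover, ZG is a proper subclass of QLZG.

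**Contributions.** Call a word a *defect* if it is outside $L$ but has a factor in $L$. Extensible languages have no defects. In a semi-extensible ZG language, defects have boundedly many non-neutral letters; we call any language with this property *almost extensible*. We allow arbitrarily large defects, and require only that their idempotent factors containing a non-neutral letter belong to $L$. Such languages are *Ramsey-extensible*. We show:

- Every Ramsey-extensible QLZG language is tractable (Theorem 6.1). This relaxes both hypotheses of [1, Theorem 6.1], and settles the case of $(aa)^+$ raised in [1, Section 7].
- Almost extensible QLZG languages need only the word, $O(1)$ further cells, and a read-only table of size $O(n^\delta)$ (Theorem 6.1). Extensible ones need no table (Proposition 4.3).
- Under the prefix-$U_1$ hypothesis, an almost extensible regular language is tractable if and only if it is in QLZG (Theorem 7.1). For extensible languages, [1] obtains this when there is a neutral letter.

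The proof has two main ingredients. The first is a constant-size summary of a prefix, called a *finger*, such that any two fingers determine whether the infix between them is in $L$. The second combines Ramsey's theorem with a transversal design to produce quadratically many answers at a steady rate. These answers pay for an exhaustive search for the others.

Several tools are borrowed. Recovering a small set from its power sums is a known streaming technique [8], and we maintain quantiles by global rebuilding [11]. Using early answers to pay for other work is central to [1]; general results of this kind appear in [6, 7].

**Paper structure.** Sections 2 and 3 fix notation and recall the algebra that we use. Section 4 introduces fingers and handles extensible languages. Section 5 defines the new class, and Section 6 proves the main theorem. Section 7 examines its limits, and Section 8 concludes. Three auxiliary proofs are in the appendix.

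## 2 Preliminaries and Problem Statement

Let $L\subseteq\Sigma^*$ be regular, with syntactic morphism $\eta\colon\Sigma^*\to M$. A letter is *neutral* if its image is the identity of $M$. A word is *blank* if all its letters are neutral, and *idempotent* if its image is idempotent. The empty word is $\epsilon$.

**Infixes.** The *cuts* of $w=a_1\cdots a_n$ are the integers $0,\dots,n$. For cuts $i\le j$, put $w(i,j)=a_{i+1}\cdots a_j$. An *$L$-infix* is a pair of cuts $i<j$ with $w(i,j)\in L$. A set of cuts *contains* an infix if it contains both endpoints.

We write $P$ for the set of positions carrying a non-neutral letter, and $k=|P|$. These letters divide any interval of cuts into *gaps*: two cuts are in the same gap when the word between them is blank. Cuts are *separated* if they lie in pairwise distinct gaps.

**Dynamic enumeration problem.** As in [1], $L$ is *tractable* if there is a deterministic data structure for $w$ with these worst-case guarantees:

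- It is built in time $O(n)$ and always occupies $O(n)$ cells.
- Substituting a letter takes time $O(1)$.
- A query lists every $L$-infix exactly once, in any order, with delay $O(1)$. It only reads the structure, and uses $O(1)$ cells of its own.

An update cancels any running query. The model is the unit-cost RAM with $\Theta(\log n)$-bit cells and the four arithmetic operations. Constants may depend on $L$.

## 3 Dynamic Membership and QLZG Languages

A finite monoid is in *ZG* if it satisfies $x^{\omega+1}y=yx^{\omega+1}$, where $\omega$ is its idempotent power. A finite semigroup $S$ is in *LZG* if $fSf$ is in ZG for every idempotent $f$. The *stable semigroup* of $L$ is $\eta(\Sigma^s)$, where $s\ge1$ satisfies $\eta(\Sigma^s)=\eta(\Sigma^{2s})$.

The language $L$ is in ZG if $M$ is, and in *QLZG* if its stable semigroup is in LZG. We have ZG $\subseteq$ QLZG, and the two classes agree on languages with a neutral letter [1, Section 3].

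**Dynamic membership.** The *prefix-$U_1$ hypothesis* [2] says that no structure for a subset of $\{1,\dots,n\}$ supports, in constant time, insertions, deletions, and the query "is some element at most $i$?".

**Theorem 3.1** ([2, Theorem 1.1]). *Under the prefix-$U_1$ hypothesis, membership of $w$ in a regular language $L$ can be maintained in constant time if and only if $L$ is in QLZG.*

**Structure of QLZG languages.** We use two published facts.

- **(F1)** Let $\beta$ be a morphism from a finitely generated free monoid to a ZG monoid. There are $p,q\ge1$ such that $\beta(v)$ is determined by the letter counts of $v$ capped at $p$, these counts modulo $q$, and the *rare subword* of $v$. The rare subword consists of the letters occurring fewer than $p$ times [3, Theorem 3.4].
- **(F2)** Let $\varphi$ be a morphism from $\Gamma^+$ to an LZG semigroup. There are $t\geq1$ and a morphism $\beta$ from $(\Gamma^t)^*$ to a ZG monoid with the following property. For $|v|\ge t$, the value $\varphi(v)$ is determined by the first and last $t-1$ letters of $v$ and the $\beta$-image of its sequence of length-$t$ factors. This is the equality $\mathbf{LZG}=\mathbf{ZG}*\mathbf D$ [3, Corollary 1.2], combined with the standard description of $\mathbf V*\mathbf D$ [12].

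Given $s,d\geq1$ and a word $u$, let $\hat u$ be the sequence of length-$d$ factors of $u$ starting at positions $1,1+s,1+2s,\dots$, omitting those that begin with a neutral letter. We view $\hat u$ as a word over $\Sigma^d$.

**Lemma 3.2.** *If $L$ is in QLZG, there are $s,d,p,q\geq 1$ such that, for $|u|\ge d$, the value $\eta(u)$ is determined by:*

1. *$|u|\bmod s$ and the first and last $d$ letters of $u$;*
2. *the letter counts of $\hat u$, capped at $p$ and modulo $q$;*
3. *the rare subword of $\hat u$.*

*Proof.* If there is a neutral letter, take $s=d=1$ and apply (F1) to $\eta$.

Otherwise, apply (F2) to the morphism that $\eta$ induces from $(\Sigma^s)^+$ to the stable semigroup, and put $d=st$. Write $u=vr$ with $v\in(\Sigma^s)^+$ and $|r|<s$. Item 1 determines $r$ and the first and last $t-1$ blocks of $v$. By (F1), items 2 and 3 determine $\beta(\hat u)$. Together they determine $\eta(v)\eta(r)$. ∎

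The lemma remains true when $p$ is increased.

## 4 Fingers and a Simple Infix Enumeration Algorithm

Fix $L$ in QLZG, constants as in Lemma 3.2, and $0<\delta\le1$. When an infix shrinks, a letter may become rare, and we then need to locate its remaining occurrences. We do this algebraically.

**Sketches.** Let $D=\lceil p^2/\delta\rceil$, and write each position $x$ with $D$ digits $x_1,\dots,x_D$ in base $\lambda=\lceil(n+1)^{1/D}\rceil$. The *sketch* of a set $S$ of positions consists of $|S|$ and the sums
$$\sum_{x\in S}x^t\quad\text{and}\quad\sum_{x\in S}x_h^{\,t}\qquad(1\le t<p,\ 1\le h\le D).$$
It occupies $O(1)$ cells and is additive over disjoint unions.

**Lemma 4.1** (Appendix A). *In time $O(n^\delta)$ one can build a table, depending only on $n$, with which any set of fewer than $p$ positions is recovered from its sketch in constant time.*

**Fingers.** For $v\in\Sigma^d$ and a residue $\rho$ modulo $s$, let $P_{v,\rho}$ be the set of positions $x\in P$ with $x\equiv\rho$ at which an occurrence of $v$ starts. The *finger* at a cut $i$ consists of $i$ and the sketches of $P\cap[1,i]$ and of all the sets $P_{v,\rho}\cap[1,i]$.

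**Lemma 4.2.** *The following operations use constant memory, and the first three take constant time.*

- **Move:** *from the finger at $i$, compute the finger at $i\pm1$.*
- **Repair:** *bring a finger up to date after a substitution.*
- **Evaluate:** *from the fingers at $i\le j$, compute $\eta(w(i,j))$.*
- **Jump:** *from the finger at $i$ and a list of $t$ distinct positions including $P\cap[i+1,j]$, compute the finger at $j\ge i$ in time $O(t+1)$.*

*Proof.* Reading $d$ letters tells us which sets contain a given position, and a substitution changes this for at most $d$ positions. Additivity then gives Move, Repair, and Jump.

For Evaluate, let $u=w(i,j)$. If $|u|<d$, read it. Otherwise, move a copy of the right finger to $j-d+1$ and subtract the left finger. For each $v\in\Sigma^d$, this gives the sketch of $P_{v,\,(i+1)\bmod s}\cap[i+1,j-d+1]$. This set corresponds to the occurrences of $v$ in $\hat u$. We thus know all letter counts of $\hat u$, and Lemma 4.1 gives the positions of its rare letters. Lemma 3.2 then yields $\eta(u)$ by a lookup in a fixed table. ∎

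**Proposition 4.3.** *Every extensible QLZG language is tractable, with a structure consisting of the word and $O(1)$ further cells.*

*Proof.* Maintain the fingers at $0$ and $n$. We scan infixes in the order used in [1]. For $i=0,1,\dots$, as long as $(i,n)$ is an $L$-infix, output $(i,j)$ for $j=n,n-1,\dots$, as long as it is an $L$-infix. By extensibility, no answer is missed. Each new value of $i$ starts from a copy of the finger at $n$, so the delay is constant.

It remains to remove the table. Evaluate needs only the order of the rare occurrences. Let $\pi_{v,t}$ be the $t$-th power sum of the positions of a rare letter $v$. For each of the constantly many candidate rare subwords $z_1\cdots z_h$ with the correct counts, consider the statement
$$\exists\, y_1<\dots<y_h\in\mathbb R\ :\ \sum_{g:\,z_g=v}y_g^{\,t}=\pi_{v,t}\quad\text{for all rare }v\text{ and }1\le t<p.$$
By Newton's identities, a multiset of $m$ reals is determined by its first $m$ power sums. So the statement holds for the true rare subword and no other candidate.

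By quantifier elimination [13], the statement is equivalent to a fixed Boolean combination of sign conditions on integer polynomials in the $\pi_{v,t}$. These are evaluated in constant time, as all numbers have $O(\log n)$ bits. ∎

## 5 Ramsey-Extensible Languages

Recall that the *defects* of $L$ are the words of $\Sigma^*L\Sigma^*\setminus L$. We give two definitions of our class. The first is clearly decidable, and the second is the one used by the algorithm.

**Definition 5.1 (algebraic).** A regular language $L$ is *Ramsey-extensible* if every non-blank idempotent factor of a defect belongs to $L$.

**Definition 5.2 (operational).** A regular language $L$ is *Ramsey-extensible* if there is $R\ge2$ such that, in any defect, any $R$ separated cuts contain an $L$-infix.

**Proposition 5.3.** *The two definitions are equivalent.*

*Proof.* Assume Definition 5.1. Given $R$ separated cuts in a defect, color each pair by the image of the word between them. For $R$ large enough in terms of $|M|$, Ramsey's theorem gives a monochromatic triangle. Its color $f$ satisfies $ff=f$, so each of its sides is a non-blank idempotent factor, hence in $L$.

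Conversely, let $xuz$ be a defect with $u$ non-blank and idempotent. Then $xu^Rz\notin L$. This word still has a factor in $L$. Indeed, a factor of $xuz$ lies in $xu$, lies in $uz$, or covers $u$, and in the last case replacing $u$ by $u^R$ preserves its image. So $xu^Rz$ is a defect. The cuts delimiting the copies of $u$ are separated, so $u^j\in L$ for some $j\ge1$. Hence $u\in L$. ∎

**Comparison with semi-extensibility.** Almost extensible regular languages satisfy Definition 5.2 vacuously. In [1], a ZG language is *semi-extensible* if $y\in L$ implies $xyza^\omega\in L$ for all words $x,z$ and every non-neutral letter $a$.

**Proposition 5.4.** *Semi-extensible ZG languages are almost extensible.*

*Proof.* Take $p,q$ from (F1) applied to $\eta$. Suppose that $u$ has a factor in $L$ and at least $p$ occurrences of a non-neutral letter $a$. Then $\eta(u)=\eta(ua^{q\omega})=\eta(ua^\omega)$, so $u\in L$. ∎

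**Example 5.5.** The following Ramsey-extensible QLZG languages are not semi-extensible ZG. The first three have a neutral letter $e$ and are commutative, hence in ZG.

1. The language $(aa)^+$ of words over $\{a,e\}$ with a positive even number of $a$'s. Every non-blank word has a power in $L$, a property that always implies Definition 5.1. The words $a^{2j+3}$ are defects.
2. The words over $\{a,b,e\}$ in which neither $a$ nor $b$ occurs exactly once. This language is aperiodic and contains all squares. The words $a^{j+2}b$ are defects.
3. The words $u$ over $\{a,b,e\}$ with $|u|_a\ge2$ such that $|u|_a$ is even or $b$ occurs. The words $a^{2j+3}$ are defects, and no power of $b$ is in $L$. However, defects contain no $b$, so their non-blank factors have their square in $L$.
4. The extensible language $\Sigma^*ab\Sigma^*$ over $\{a,b,c\}$. It is locally testable, hence in QLZG. It is not in ZG, as it distinguishes $abc^{\omega+1}$ from $ac^{\omega+1}b$.

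**The core.** The *core* of $L$ is $K=\{u\mid\Sigma^*u\Sigma^*\subseteq L\}$. It is an extensible subset of $L$, possibly empty, and $\eta(u)$ determines whether $u\in K$.

**Lemma 5.6.** *If $L$ is Ramsey-extensible and $w(l,r)\notin K$, then the interval of cuts $W=[l,r]$ satisfies:*

> (∗) *If $W$ contains an $L$-infix, then any $R$ separated cuts of $W$ contain one.*

*Proof.* Some extension of $w(l,r)$ is outside $L$. If $W$ contains an $L$-infix, this extension is a defect. ∎

## 6 Infix Enumeration Algorithm for Ramsey-Extensible QLZG Languages

**Theorem 6.1.** *Every Ramsey-extensible QLZG language $L$ is tractable. If $L$ is moreover almost extensible then, for any fixed $\delta>0$, the structure can consist of the word, $O(1)$ further cells, and a read-only table of $O(n^\delta)$ cells.*

This section proves the theorem. Fix $R$ as in Definition 5.2. Proposition 4.3 covers $L=\Sigma^*$, so we assume $L\ne\Sigma^*$, which means that $\epsilon\notin K$.

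### 6.1 Preprocessing and Updates with Splitters

We store the word, the table of Lemma 4.1, and the fingers at $0$ and $n$. We also keep $P$ in an *occurrence list*, as in [1, 2]: an unsorted doubly-linked list, with an array pointing from each position to its item. All of this is built in linear time and updated in constant time.

One pass over the list takes time $O(k+1)$. It suffices to place a finger at any cut, or to find the ends of the gap containing a cut.

Finally, we keep fingers at $R$ approximate quantiles of $P$, called *splitters*.

**Lemma 6.2** (Appendix B). *With linear preprocessing, linear memory, and constant time per update, one can maintain fingers at cuts $c_1\le\dots\le c_R$ such that $k=O(\nu+1)$. Here $\nu$ is the least number of non-neutral letters in any of $w(0,c_1),w(c_1,c_2),\dots,w(c_R,n)$.*

### 6.2 Main Enumeration Algorithm

**Phases and credit.** We describe a routine that reads the structure, uses $O(1)$ cells, and has a bounded number of *phases*. Each phase lists some $L$-infixes without repetition, together with the fingers at their endpoints. Different phases may list the same infix. Each phase except the last leaves behind a constant-time *test* which, given an $L$-infix and its fingers, tells whether the phase listed it.

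The *credit* of a phase is one plus the number of distinct infixes listed by earlier phases. For a suitable constant $B$, an instruction is *late* if more than $B$ instructions have run since the phase began or last listed an infix.

**Lemma 6.3** (Appendix C). *If every phase executes $O(\text{credit})$ late instructions, then the union of the listed sets can be enumerated without repetition, with constant delay and constant memory.*

We now give such a routine, in five steps.

**Step 1: Listing the core.** Since $K$ is extensible and recognized by $\eta$, the loops of Proposition 4.3 list the $K$-infixes with constant delay. The test is a call to Evaluate. Let $N$ be the number of $K$-infixes.

**Step 2: Finding the windows.** A *window* is an inclusion-maximal interval of cuts $[l,r]$ with $w(l,r)\notin K$. Every $L$-infix not yet listed is contained in a window. No window includes another, so we can write them as $W_h=[l_h,r_h]$ with
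$$0=l_1<\dots<l_t,\qquad r_1<\dots<r_t=n.$$
Call the $4|M|^2+1$ largest windows *long*, breaking ties from left to right, and call the others *short*. If there are fewer windows than this, all are long.

**Lemma 6.4.** *We have $l_t\le N$ and $n-r_1\le N$. The windows can be generated in order, with the fingers at their ends, in time $O(N+1)$ and constant memory.*

*Proof.* By maximality, $(i,n)$ is a $K$-infix for each $i<l_t$, and $(0,j)$ is one for each $j>r_1$. This gives the two bounds.

To find $W_1$, move a finger $r$ leftwards from $n$ until $w(0,r)\notin K$. To pass from a window $[l,r]$ with $r<n$ to the next one:

1. Increment $r$.
2. Increment $l$ until $w(l,r)\notin K$.
3. Increment $r$ while $r<n$ and $w(l,r+1)\notin K$.

The result is a window. No window is skipped, because every skipped left endpoint forms a $K$-infix with the cut following the old $r$. The total number of moves is $l_t+2(n-r_1)\le3N$. ∎

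**Lemma 6.5.** *The short windows satisfy $\sum|W|^2\le2|M|N$, where $|W|$ is the number of cuts in $W$.*

*Proof.* We first show that each cut $c$ lies in at most $|M|$ windows. Otherwise, two of them, $[l,r]$ and $[l',r']$ with $l<l'$ and $r<r'$, satisfy $\eta(w(l,c))=\eta(w(l',c))$. Then $\eta(w(l,r'))=\eta(w(l',r'))$, so $w(l,r')\notin K$, contradicting maximality.

A window that meets a window $W$ contains an end of $W$, so at most $2|M|$ windows meet $W$. Call $W'$ *near* $W$ if some window meets both. Then at most $4|M|^2$ windows are near $W$.

If $W$ is short, some long window $W'$ is therefore not near $W$. A cut of $W$ and a cut of $W'$ lie in no common window, so they form a $K$-infix. Hence at least $|W||W'|\ge|W|^2$ of the $K$-infixes have an endpoint in $W$. Summing over $W$ counts each $K$-infix at most $2|M|$ times. ∎

Step 2 lists nothing. It generates the windows and remembers the long ones, in time $O(N+1)$, which is within its credit.

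**Step 3: Earning credit $\Omega(k)$.** This step makes passes over the occurrence list affordable. Compute $m=\lfloor\nu/2\rfloor$ from the stored fingers. If $m\le N$, the credit is already $\Omega(k+1)$ by Lemma 6.2, and we do nothing.

Otherwise, every window includes $[m,n-m]$ by Lemma 6.4. For $0\le x<m$, put
$$C_x=\{c_1+x,\dots,c_R+x\}.$$
Each of the $R+1$ pieces delimited by the splitters has at least $2m$ non-neutral letters. So the sets $C_x$ are pairwise disjoint, each consists of $R$ separated cuts, and each lies in every window.

If $C_0$ contains no $L$-infix, then by (∗) no window contains one, and the routine ends. Otherwise, by (∗), every $C_x$ contains one. We move copies of the $R$ fingers in lockstep and list all $L$-infixes contained in each $C_x$.

The delay is constant and at least $m$ infixes are listed. The test checks whether both endpoints belong to the same $C_x$. From now on, the credit is $\Omega(k+1)$.

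**Step 4: Handling the long windows.** We apply the following lemma to each of the boundedly many long windows.

**Lemma 6.6.** *Let $W$ be an interval of cuts satisfying (∗). Given credit $\Omega(k+1)$, all $L$-infixes contained in $W$ can be listed by three phases that obey the hypothesis of Lemma 6.3.*

*Proof.* The first phase sets aside a few large gaps. The second lists a number of answers quadratic in the number of remaining cuts. The third is an exhaustive search.

*First phase: heavy gaps.* We mark at most $R$ gaps of $W$ as *heavy*, starting with none. At any time, let $Z$ be the set of cuts of $W$ outside the heavy gaps, and let $b=\lfloor|Z|/(2R^2)\rfloor$. Repeat the following.

1. If $b=0$, stop.
2. If there are $R$ heavy gaps, choose $b$ consecutive cuts in each as *blocks*, and stop.
3. Otherwise $Z$ is a union of at most $R$ intervals, the longest of which has at least $2Rb$ cuts. Take in it consecutive disjoint intervals $J_1,\dots,J_{2R}$ of $b$ cuts each. If some $J_{2h}$ lies within a single gap, mark that gap heavy and continue. If none does, choose $J_1,J_3,\dots,J_{2R-1}$ as blocks, and stop.

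Rule 2 is well defined: a gap has at least $b$ cuts when it is marked, and $b$ never increases. At the end, either $|Z|<2R^2$, or we have $R$ blocks of $b\ge1$ cuts and no gap meets two blocks.

We place fingers at the ends of $W$, of the heavy gaps, and of the blocks. The phase makes $O(1)$ passes over the occurrence list, so its time $O(k+1)$ is within the credit.

*Second phase: transversals.* Skip this phase if $b=0$. Otherwise, let $\mu$ be the largest integer at most $b$ with $\mu\equiv1\pmod{R!}$. Then $\mu\ge1$ and $|Z|<2R^2(\mu+R!)$. Keep only the first $\mu$ cuts of each block, and let $o_1<\dots<o_R$ be the first cuts of the blocks. For $0\le x,y<\mu$, define
$$T_{x,y}=\{\,o_h+((x+hy)\bmod \mu)\mid 1\le h\le R\,\}.$$
Each $T_{x,y}$ consists of $R$ separated cuts. For $g\ne h$, the number $h-g$ is invertible modulo $\mu$. Hence any two cuts from different blocks lie together in exactly one $T_{x,y}$.

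If $T_{0,0}$ contains no $L$-infix, then by (∗) neither does $W$, and we are done with $W$. Otherwise, by (∗), every $T_{x,y}$ contains one. We visit the pairs $(y,x)$ in lexicographic order and list all $L$-infixes contained in each $T_{x,y}$.

From one pair to the next, each of the $R$ fingers advances cyclically in its block by at most $R+1$ cuts. It wraps around by copying the finger at $o_h$. So the phase has constant delay and lists at least $\mu^2$ distinct infixes. Its test checks that the endpoints lie in two different blocks.

Whether or not this phase was skipped, the credit is now $\Omega((|Z|+1)^2)$.

*Third phase: exhaustive search.* Partition $W$ into at most $|Z|+R$ *parts*: the heavy gaps and the singletons of $Z$. A finger passes from one part to the next in constant time, using the stored fingers to skip a heavy gap.

For two parts $X,Y$, possibly equal, all words $w(i,j)$ with $i\in X$, $j\in Y$, and $i<j$ have the same image. So one call to Evaluate decides them all. If they are in $L$, we list them with constant delay by two nested loops.

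Each pair of parts costs $O(1)$ late instructions, for a total of $O((|Z|+1)^2)$. The test checks containment in $W$. ∎

**Step 5: Handling the short windows.** The last phase generates the windows again. In each short window $W_h$, it examines all pairs of cuts and lists the $L$-infixes not contained in $W_{h-1}$ (all of them if $h=1$). Thus an infix is listed exactly when the first window containing it is short, and it is listed once. By Lemmas 6.4 and 6.5, the total time is $O(N+1)$, which is within the credit.

**Proof of Theorem 6.1.** Only $L$-infixes are listed. If the routine ends in Step 3, then Step 1 has listed them all. Otherwise, each $L$-infix is a $K$-infix, lies in a long window, or has a short first window, so it is listed in Step 1, 4, or 5. The number of phases is bounded, and Lemma 6.3 gives the first claim.

Now let $L$ be almost extensible, and increase $p$ so that defects have fewer than $p$ non-neutral letters. We drop the occurrence list and the splitters, which Steps 1, 2, and 5 do not use. We omit Step 3, and handle each long window $[l,r]$ as follows. Its fingers give the sketch of $P\cap[l+1,r]$.

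- If this set has at least $p$ elements, the window contains no $L$-infix, since $w(l,r)$ would otherwise extend to a defect.
- If not, Lemma 4.1 recovers the set, and Jump gives fingers at the ends of all gaps of the window in constant time. We then run the exhaustive search of Lemma 6.6 with these at most $p$ gaps as parts, at a cost of $O(1)$ late instructions.

The structure now consists of the word, two fingers, and the table. ∎

## 7 Discussion and Lower Bounds

We now ask how far the two hypotheses of Theorem 6.1 are needed.

**Languages outside of QLZG.** For almost extensible languages, the theorem is conditionally optimal. The lower bound adapts the observation made in [1] for extensible languages.

**Theorem 7.1.** *Under the prefix-$U_1$ hypothesis, an almost extensible regular language is tractable if and only if it is in QLZG.*

*Proof.* One direction is Theorem 6.1. For the other, suppose that $L$ is tractable and that its defects have fewer than $p$ non-neutral letters. Maintain the enumeration structure and the occurrence list of $P$.

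If $k<p$, sorting the list decides whether $w\in L$ in constant time. If $k\ge p$, then $w$ is not a defect, so $w\in L$ exactly when $\epsilon\in L$ or the enumeration has a first answer. Membership is thus maintained in constant time, and Theorem 3.1 applies. ∎

This equivalence does not extend to all Ramsey-extensible languages.

**Claim 7.2.** *If $M$ is a group and $\epsilon\in L$, then $L$ is tractable, with no structure besides the word.*

*Proof.* Treat all letters as non-neutral, so that $k=n$. Use $(i,\eta(w(0,i)))$ as the finger at $i$. Since $M$ is a group, Move and Evaluate take constant time, and a finger can be placed anywhere in time $O(n)$.

Among any $R=|M|+1$ cuts, two carry the same group element and so form an $L$-infix. A first phase splits the cuts into consecutive groups of $R$ and lists the $L$-infixes inside each complete group. It has constant delay, an immediate test, and earns credit $\Omega(n)$. Lemma 6.6 with $W=[0,n]$ and Lemma 6.3 then apply unchanged. ∎

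An example outside QLZG is the set of words over the symmetric group $S_3$ whose product is the identity.

**Languages in QLZG.** Some second hypothesis is needed, since [1] exhibits a conditionally intractable ZG language. Ramsey-extensibility is not necessary, however: $(aa)^*a$ with a neutral letter fails it and is tractable [1].

We do not settle $aa$ with a neutral letter, the other example left open in [1]. The next claim shows an obstacle to treating it with our method, whose fingers would reveal the two $a$'s of each answer.

**Claim 7.3.** *Suppose that $aa$ with a neutral letter is tractable by an algorithm that also reports the positions of the two $a$'s in its first answer. Then, after $O(n)$ preprocessing depending only on $n$, any $m$ distinct integers of $\{1,\dots,n\}$ can be sorted in time $O(m)$.*

*Proof.* Preprocess the blank word, then write $a$ at the given positions. While at least two remain, obtain from the first answer two consecutive positions $x<y$, record the pair, and erase $y$. Then start a linked list with the surviving position. Go through the records backwards, inserting each $y$ immediately after its $x$. The list is sorted at every stage. ∎

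We know of no such sorting algorithm. The question is closely tied to that of constant-time priority queues [14].

## 8 Conclusion and Future Work

Constant-time updates, constant delay, and constant enumeration memory can be achieved together for all Ramsey-extensible QLZG languages. For almost extensible languages, QLZG is the exact boundary under the prefix-$U_1$ hypothesis, and sublinear memory besides the word suffices.

A classification of all regular languages remains open, starting with $aa$. Two narrower questions are which Ramsey-extensible languages outside QLZG are tractable, and whether the table can be avoided for all almost extensible QLZG languages.

## Appendix A. Proof of Lemma 4.1

By Newton's identities, a multiset of fewer than $p$ integers is determined by its size and its power sums of orders $1,\dots,p-1$. For a multiset of digits, these $p$ numbers are all less than $p\lambda^p$.

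Go through all multisets of fewer than $p$ digits, and store each in a table indexed by these numbers. Time and space are $O((p\lambda^p)^p)=O(n^{p^2/D})=O(n^\delta)$.

Given the sketch of $S$ with $|S|<p$, look up the multiset of $h$-th digits for each $h$. At most $p^D$ integers have all their digits in the respective multisets, and they include all elements of $S$. Try the constantly many subsets of these candidates of size $|S|$. By Newton's identities again, only $S$ has the recorded sums $\sum x^t$. ∎

## Appendix B. Proof of Lemma 6.2

Put $\rho=R+1$. For a word with $\kappa$ non-neutral letters, the *exact splitters* are the elements of $P$ of ranks $h\lfloor\kappa/\rho\rfloor$ for $1\le h\le R$, read as cuts. Rank $0$ stands for cut $0$. Each piece then has at least $\lfloor\kappa/\rho\rfloor$ non-neutral letters. The exact splitters and their fingers are computed in time $O(\kappa+1)$ by linear-time selection [5] and Jump.

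The preprocessing installs the exact splitters of the initial word. The installed fingers are repaired at every update.

We also keep a shadow copy of the word and of its occurrence list, and divide time into epochs. At the start of an epoch, the shadow is up to date. If it has $\kappa$ non-neutral letters, the epoch lasts $2\tau$ updates, where $\tau=1+\lfloor\kappa/(100\rho)\rfloor$. Every update is appended to a queue.

- During the first $\tau$ updates, the shadow is frozen. We compute its exact splitters and their fingers, spending $O(1)$ time per update.
- During each of the next $\tau$ updates, we apply the two oldest queued updates to the shadow and repair the new fingers.

The queue is then empty, and we install the new fingers.

The next epoch starts with at most $\kappa+2\tau$ non-neutral letters, so its parameter is at most $2\tau$. Hence, whenever these splitters are in use, at most $6\tau$ updates have occurred since they were exact. The same bound holds for the initial splitters. Therefore
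$$\nu\ge\kappa/\rho-1-6\tau\ge0.94\,\kappa/\rho-7,\qquad k\le\kappa+6\tau\le2\kappa+6,$$
which gives $k=O(\nu+1)$. The shadow, the queue, and the selection workspace occupy $O(n)$ cells. ∎

## Appendix C. Proof of Lemma 6.3

Pad the routine with empty phases so that their number is fixed. Let $U_t$ be the union of the sets listed by the first $t$ phases. By induction, we construct an enumerator $E_t$ for $U_t$ with constant delay and constant memory. The enumerator $E_0$ stops at once.

Given $E_{t-1}$, define a process $F$. It first runs phases $1,\dots,t-1$ silently, to obtain their state and their tests. Each of them lists at most $|U_{t-1}|$ infixes and has $O(1+|U_{t-1}|)$ late instructions, so this takes time $O(1+|U_{t-1}|)$. Then $F$ runs phase $t$, using the tests to discard the members of $U_{t-1}$.

Thus $F$ lists $U_t\setminus U_{t-1}$ without repetition, and discards at most $|U_{t-1}|$ infixes. View $F$ as a single phase, and enlarge $B$ to cover the tests. Then $F$ has at most $C(1+|U_{t-1}|)$ late instructions, for a constant $C$.

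The enumerator $E_t$ runs $F$ and forwards its outputs. After every $C$ late instructions of $F$, it also emits the next output of a separate copy of $E_{t-1}$, if one remains. When $F$ ends, it emits the rest of $E_{t-1}$.

While $E_{t-1}$ has outputs left, $F$ executes $O(B+C)$ instructions between two outputs of $E_t$. If $E_{t-1}$ runs out first, then $F$ has already executed $C|U_{t-1}|$ late instructions, so at most $C$ remain. The delay is therefore constant throughout. The memory is that of $F$ and $E_{t-1}$ plus two counters, which is constant because the number of phases is bounded. ∎
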